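\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\PiT}{\Pi^{(3)}_\infty}

\title{\Large\bf The jump at $2/9$ for rewired triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether $2/9$ is a jump for $3$-graphs. Equivalently, is $1/27$ an isolated uniform Tur\'an density? We prove that the jump occurs for all $3$-graphs obtained from a complete tripartite $3$-graph by rewiring the pairs of a graph of bounded degree. If the degree is at most $D$ and the Lagrangian exceeds $2/9$, then it already does so on $10^5D^5$ vertices. We also construct pair-covering $3$-graphs of arbitrarily large order with Lagrangian exactly $2/9$, and a nine-vertex $3$-graph that attains this Lagrangian at an isolated weighting of full support. The unrestricted question remains open.
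\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{weighting} of a $3$-graph $G$ is a nonnegative vector $\bx=(x_v)_{v\in V(G)}$ whose entries sum to $1$. Put
\[
p_G(\bx)\coloneqq\sum_{uvw\in G}x_ux_vx_w
\quad\text{and}\quad
\lambda(G)\coloneqq6\max_{\bx}p_G(\bx).
\]
The number $\lambda(G)$ is the \emph{Lagrangian} of $G$. A single edge has Lagrangian $2/9$. Let $\PiT$ denote the set of Tur\'an densities of possibly infinite families of $3$-graphs. It is the closure of the set of Lagrangians~\cite{BS,Pikhurko}. A number $\alpha$ is a \emph{jump} if some interval $(\alpha,\alpha+c)$ with $c>0$ avoids $\PiT$.

Erd\H{o}s~\cite{Erdos} showed that all numbers below $2/9$ are jumps. The first non-jumps are due to Frankl and R\"odl~\cite{FR}, and Frankl, Peng, R\"odl and Talbot~\cite{FPRT} showed that $5/9$ is one. Shaw~\cite{Shaw} determined how far down the Frankl--R\"odl method can reach, and Liu and Mubayi~\cite{LM} passed that limit with the non-jump $4/9$. Liu and Pikhurko~\cite{LP} found an interval in $\PiT$, and Li and Liu~\cite{LL} proved that $[5/16,1]\subseteq\PiT$. In the other direction, Baber and Talbot~\cite{BT} used flag algebras to show that $[0.2299,0.2316)$ and $[0.2871,8/27)$ consist of jumps. Erd\H{o}s's question whether $2/9$ itself is a jump is unresolved, although its analogue in higher uniformities has recently been answered negatively; see~\cite{LL} and the references in~\cite{GS}.

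The same question governs the bottom of the set of uniform Tur\'an densities. Li, Liu and Pikhurko~\cite{LLP} proved that this set contains an interval ending at $1$. Its least positive element is $1/27$, the threshold found by Reiher, R\"odl and Schacht~\cite{RRS}. This element is isolated precisely when $2/9$ is a jump, as we recall in Section~\ref{sec:remarks}.

Call a $3$-graph \emph{critical} if its Lagrangian exceeds $2/9$ but no proper induced subgraph has this property. By the jump criterion of Frankl and R\"odl~\cite{FR}, the number $2/9$ is a jump if and only if there are finitely many critical $3$-graphs. The standard way to obtain a non-jump is to alter a large blow-up sparsely, so that the Lagrangian rises although no small subgraph detects the rise. At $2/9$ the natural blow-up is a complete tripartite $3$-graph. We consider alterations that may redirect the whole neighborhood of a pair, and hence change quadratically many triples.

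Let $V=V_0\cup V_1\cup V_2$ be a partition, with indices in $\Z_3$. A triple is \emph{rainbow} if it meets all three parts. For a pair $uv$, let $\tau_0(uv)\coloneqq\{k\}$ if $u$ and $v$ lie in the two different parts other than $V_k$, and let $\tau_0(uv)\coloneqq\varnothing$ if they lie in one part.

\begin{definition}\label{def:rewiring}
Let $D\ge1$ be an integer. A $3$-graph $G$ is a \emph{$D$-rewiring} if there are a partition $V(G)=V_0\cup V_1\cup V_2$ into parts of size at least $6(D+1)$, a graph $R$ on $V(G)$ of maximum degree at most $D$, and a \emph{target} $\tau(uv)\subseteq\Z_3$ for every pair $uv$, such that:
\begin{enumerate}
\item[\textup{(R1)}] $\tau(uv)=\tau_0(uv)$ whenever $uv\notin R$;
\item[\textup{(R2)}] if $w\in V_i\setminus\{u,v\}$ is adjacent in $R$ to neither $u$ nor $v$, then $uvw\in G$ if and only if $i\in\tau(uv)$.
\end{enumerate}
\end{definition}

Thus each pair of $R$ may be joined to any union of parts, and triples containing at least two pairs of $R$ are unrestricted. No symmetry is assumed, and the parts need not be balanced. Our main result rules out every such construction.

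\begin{theorem}\label{thm:main}
If $G$ is a $D$-rewiring with $\lambda(G)>2/9$, then some subgraph of $G$ on at most $10^5D^5$ vertices has Lagrangian greater than $2/9$.

In particular, there is $c_D>0$ such that no $D$-rewiring has its Lagrangian in $(2/9,\,2/9+c_D)$. Also, a critical $3$-graph on $n$ vertices is not a $D$-rewiring for any $D<n^{1/5}/10$.
\end{theorem}

We do not decide whether $2/9$ is a jump in general. Our second result exhibits extremal configurations that any full solution must accommodate. The familiar examples with Lagrangian $2/9$ have a set of vertices with triangle-free links that meets every edge exactly once. For these, Mantel's theorem gives the upper bound. Li and Liu~\cite{LLstab} showed that already a single forbidden $3$-graph of density $2/9$ can have infinitely many extremal configurations. In the following examples, every pair lies in an edge and no vertex set meets each edge exactly once.

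For $k\ge2$, let $G_k$ have vertex set $\Z_3\times[k]$, and call the sets $\Z_3\times\{s\}$ \emph{blocks}. The edges of $G_k$ are the blocks, the triples $\{(0,r),(1,s),(2,t)\}$ with $r,s,t$ distinct, and the triples $\{(i,s),(i+1,s),(i+1,t)\}$ with $s\ne t$. Let $H$ be the $3$-graph on $\Z_9$ with edges
\[
\{i,i+1,i+3\},\qquad\{i,i+1,i+5\},\qquad\{i,i+1,i+7\}\qquad(i\in\Z_9).
\]

\begin{theorem}\label{thm:examples}
The following statements hold.
\begin{enumerate}
\item[\textup{(i)}] For every $k\ge2$ we have $\lambda(G_k)=2/9$, and every weighting that is constant on each block is optimal.
\item[\textup{(ii)}] We have $\lambda(H)=2/9$, and the uniform weighting is an isolated optimal weighting.
\end{enumerate}
\end{theorem}

For $k\ge18$, the $3$-graph $G_k$ is a $2$-rewiring. So the usual fact that a minimal optimal support covers all its pairs cannot by itself prove Theorem~\ref{thm:main}.

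We prove Theorem~\ref{thm:main} in three stages. First, subgraphs on six vertices force each redirected pair either to have an empty target or to point to the part of one of its own ends. This defines a digraph with strong closure properties (Lemmas~\ref{lem:targets}--\ref{lem:opposite}).

Second, the square root of the weighted codegree is a metric on a minimal optimal support. If that support is large, the triangle inequality removes empty targets outside a bounded set (Lemma~\ref{lem:void}).

Third, away from this set the closure properties produce an isolated directed triangle (Lemma~\ref{lem:triangle}). Its three weighted degrees sum to at most $1/3$, which is too little if the Lagrangian exceeds $2/9$.

Section~\ref{sec:prelim} collects the facts about optimal weightings. Section~\ref{sec:local} derives the local rules, and Section~\ref{sec:support} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}. None of the proofs uses a computer.

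%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $N(u,v)\coloneqq\{w\colon uvw\in G\}$. Given a weighting $\bx$, let $\bx(W)$ be the total weight of a set $W$, and put
\[
d(v)\coloneqq\frac{\partial p_G}{\partial x_v}(\bx),
\qquad d(u,v)\coloneqq\bx(N(u,v)),
\qquad d(u,u)\coloneqq0.
\]
We write $e_2(a,b,c)\coloneqq ab+bc+ca$ and often use the inequality $e_2(a,b,c)\le(a+b+c)^2/3$.

\subsection{Optimal weightings}

A weighting is \emph{optimal} if it maximizes $p_G$. It is \emph{reduced} if it is optimal and its support has the least size among optimal weightings. Parts~(i) and~(iii) below go back to Frankl and R\"odl~\cite{FR}. Part~(iv) is the three-point case of Schoenberg's description of kernels of negative type~\cite{Schoenberg}.

\begin{lemma}\label{lem:optimal}
Let $\bx$ be a reduced weighting of $G$ with support $S$.
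\begin{enumerate}
\item[\textup{(i)}] Every $v\in S$ satisfies $d(v)=\lambda(G)/2$.
\item[\textup{(ii)}] No other optimal weighting has support $S$.
\item[\textup{(iii)}] Every pair of vertices of $S$ lies in an edge of $G[S]$.
\item[\textup{(iv)}] For $u,v,w\in S$ we have $\sqrt{d(u,v)}\le\sqrt{d(u,w)}+\sqrt{d(v,w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial derivatives are equal on $S$, and $\sum_vx_vd(v)=3p_G(\bx)$. This gives~(i).

Suppose that there were a second optimal weighting with support $S$. On the line through the two weightings, $p_G$ is a polynomial of degree at most three with two local maxima, so it is constant. Following this line to the boundary of the simplex gives an optimal weighting of smaller support. This proves~(ii).

If $d(u,v)=0$ for distinct $u,v\in S$, then by~(i) moving a little weight from $u$ to $v$ leaves $p_G$ unchanged. So~(iii) follows from~(ii).

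For~(iv), we may assume that $u,v,w$ are distinct. The second derivative of $p_G$ in the direction with entries $s,t,-s-t$ at $u,v,w$ is nonpositive. Hence
\[
d(u,w)s^2+d(v,w)t^2+\bigl(d(u,w)+d(v,w)-d(u,v)\bigr)st\ge0
\]
for all real $s,t$. The discriminant condition gives $d(u,v)\le d(u,w)+d(v,w)+2\sqrt{d(u,w)d(v,w)}$.
\end{proof}

By Lemma~\ref{lem:optimal}(i), to prove $\lambda(G)\le2/9$ it suffices to find three vertices of $S$ whose degrees sum to at most $1/3$. The next lemma gives a criterion for this.

\begin{lemma}\label{lem:three}
Let $\bx$ be a reduced weighting of $G$. Suppose that its support is partitioned into $U=\{u_0,u_1,u_2\}$ and possibly empty sets $W_0,W_1,W_2$, and put $W\coloneqq W_0\cup W_1\cup W_2$. Assume that:
\begin{enumerate}
\item[\textup{(a)}] each pair in $W$ forms an edge with at most one vertex of $U$, and with none if the pair lies inside one $W_i$;
\item[\textup{(b)}] if $w\in W$ and $u_iu_{i+1}w\in G$, then $w\in W_{i+1}$.
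\end{enumerate}
Then $\lambda(G)\le2/9$.
\end{lemma}

\begin{proof}
Put $m_i\coloneqq x_{u_i}$ and $y_i\coloneqq\bx(W_i)$. Grouping the edges by the size of their intersection with $U$, we obtain
\begin{align*}
\sum_{i\in\Z_3}d(u_i)
&\le e_2(y_0,y_1,y_2)+\sum_{i\in\Z_3}(m_i+m_{i+1})y_{i+1}+e_2(m_0,m_1,m_2)\\
&=e_2(y_0+m_1,\,y_1+m_2,\,y_2+m_0)\le\frac13.\qedhere
\end{align*}
\end{proof}

\subsection{Three small configurations}

Let $K_4^-$ consist of three triples on four vertices. Let $C_5$ consist of the five cyclically consecutive triples on five vertices, and let $F_{3,2}\coloneqq\{123,145,245,345\}$. A copy of $F_{3,2}$ is an edge inside the neighborhood of a pair.

\begin{fact}\label{fact:small}
Each of $K_4^-$, $C_5$ and $F_{3,2}$ has Lagrangian greater than $2/9$.
\end{fact}

Indeed, giving weight $1/3$ to the vertex of degree three in $K_4^-$ and $2/9$ to the others yields $p=4/81$. The uniform weighting of $C_5$ yields $p=1/25$. The weighting $(1/9,1/9,1/9,1/3,1/3)$ of $F_{3,2}$ yields $p=1/27+1/729$.

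%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local rules for rewired pairs}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $G$ is a $D$-rewiring with data $V_i,R,\tau$ as in Definition~\ref{def:rewiring}, and we assume that
\begin{equation}\label{eq:local}
\lambda(G[W])\le2/9\quad\text{for every }W\subseteq V(G)\text{ with }|W|\le6.
\end{equation}
Adjacency and distance always refer to the graph $R$.

Let $W$ be a set of at most three vertices. A \emph{generic triple} for $W$ consists of vertices $a_i\in V_i\setminus W$, for $i\in\Z_3$, that are adjacent neither to each other nor to any vertex of $W$. Such a triple can be chosen greedily, since each choice must avoid at most $5(D+1)$ vertices. By~(R1) and~(R2), the targets determine all edges inside $W\cup\{a_0,a_1,a_2\}$ that contain some $a_i$.

\subsection{Targets}

\begin{lemma}\label{lem:targets}
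A pair inside one part has empty target. Every other pair has a target of size at most one.
\end{lemma}

\begin{proof}
Take a generic triple $a_0,a_1,a_2$ for the pair $uv$. In each case below we find a configuration from Fact~\ref{fact:small}, contrary to~\eqref{eq:local}.

Suppose that $u,v\in V_0$, so that $u,v,a_0\in N(a_1,a_2)$. If $0\in\tau(uv)$, then the edge $uva_0$ completes an $F_{3,2}$. If $j\in\tau(uv)$ with $j\in\{1,2\}$, then $uva_j$, $ua_1a_2$ and $va_1a_2$ form a $K_4^-$.

Now suppose that $u\in V_0$ and $v\in V_1$. If $\{0,2\}\subseteq\tau(uv)$, then $uva_0$, $uva_2$ and $va_0a_2$ form a $K_4^-$. The case $\{1,2\}\subseteq\tau(uv)$ is symmetric. If $\{0,1\}\subseteq\tau(uv)$, then $u,a_1,a_2,a_0,v$, in this cyclic order, form a $C_5$.
\end{proof}

Consequently there are three kinds of pairs. A pair $uv$ is \emph{ordinary} if $\tau(uv)=\tau_0(uv)$. It is \emph{void} if its ends lie in different parts and $\tau(uv)=\varnothing$. In the remaining case its ends lie in different parts and its target is the index of one of them. If this is the part containing $v$, we call the pair an \emph{arc} $u\to v$, with \emph{tail} $u$. Void pairs and arcs belong to $R$.

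\subsection{Triples}

\begin{lemma}\label{lem:triples}
Let $u,v,w$ be three vertices that span no void pair.
\begin{enumerate}
\item[\textup{(i)}] If $u,v$ lie in one part and $uvw\in G$, then exactly one of $w\to u$ and $w\to v$ is an arc.
\item[\textup{(ii)}] If $uvw$ is rainbow and spans exactly one arc, then $uvw\notin G$.
\item[\textup{(iii)}] If $uvw$ is rainbow and $u\to v\to w$, then $uw$ is an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W\coloneqq\{u,v,w\}$ and take a generic triple $a_0,a_1,a_2$ for $W$. Give small positive weights to the vertices of $W$, give $a_i$ the weight $1/3-\bx(W\cap V_i)$, and give weight zero to everything else. The rainbow triples then have total weight $1/27$.

Let $\rho=1$ if $W$ is rainbow and $\rho=0$ otherwise. Consider an arc $y\to z$ inside $W$, and let $r$ be the third vertex of $W$. Put $\sigma_{yz}=1$ if $r$ and $z$ lie in one part, and $\sigma_{yz}=0$ otherwise. Let $z\in V_j$, and let $V_k$ be the part containing neither $y$ nor $z$. The arc replaces the rainbow triple $yza_k$ by the edge $yza_j$, which changes the polynomial by
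\[
x_yx_z(x_{a_j}-x_{a_k})=-x_yx_z^2+(\rho-\sigma_{yz})x_ux_vx_w.
\]
Summing over the arcs inside $W$ and accounting for $W$ itself gives
\begin{equation}\label{eq:six}
p_G(\bx)=\frac1{27}+\gamma\,x_ux_vx_w-\sum_{y\to z}x_yx_z^2,
\quad\text{where}\quad
\gamma\coloneqq\1[uvw\in G]-\rho+\sum_{y\to z}(\rho-\sigma_{yz}).
\end{equation}

We claim that $\gamma\le0$ whenever $W$ spans neither a directed triangle nor two arcs with a common tail. In that situation we can label $W=\{w_1,w_2,w_3\}$ so that every arc is one of $w_1\to w_3$, $w_2\to w_3$ and $w_3\to w_2$. Take $x_{w_i}=t^i$ for small $t>0$. Equation~\eqref{eq:six} becomes $p_G(\bx)=1/27+\gamma t^6+O(t^7)$, and the claim follows from~\eqref{eq:local}.

In~(i), if neither arc is present, then the only possible arcs are $u\to w$ and $v\to w$, and $\gamma=1$. This contradicts the claim. If both are present and $u,v\in V_j$, then $wuv$, $wua_j$ and $wva_j$ form a $K_4^-$.

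In~(ii), we have $\gamma=\1[uvw\in G]$, so the claim gives $uvw\notin G$. In~(iii), if $uw$ were ordinary, then $\gamma=\1[uvw\in G]+1>0$, again contradicting the claim.
\end{proof}

\subsection{Opposite arcs}

\begin{lemma}\label{lem:opposite}
If there is an arc from $V_i$ to $V_j$, then there are at most $2D^2$ arcs from $V_j$ to $V_i$.
\end{lemma}

\begin{proof}
Let $u\to v$ with $u\in V_i$ and $v\in V_j$. Since $uv\in R$, at most $2D$ vertices lie within distance one of $\{u,v\}$, and they meet at most $2D^2$ arcs. Suppose that an arc $v'\to u'$ with $v'\in V_j$ and $u'\in V_i$ avoids these vertices. Choose $c$ in the third part, adjacent to none of $u,v,u',v'$. By~(R2), all of
\[
uvv',\qquad v'u'u,\qquad uv'c,\qquad u'vc
\]
are edges. Thus $N(u,v')$ contains the edge $u'vc$. This $F_{3,2}$ contradicts~\eqref{eq:local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the optimal support}\label{sec:support}
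%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep assumption~\eqref{eq:local}. Let $\bx$ be a reduced weighting of $G$ with support $S$. Until the proof of Theorem~\ref{thm:main}, suppose that
\begin{equation}\label{eq:large}
\lambda(G)>2/9\quad\text{and}\quad|S|>10^5D^5.
\end{equation}
Put $S_i\coloneqq S\cap V_i$ and $T_i\coloneqq\bx(V_i)$.

\subsection{A common orientation}

A vertex of $S$ is a \emph{source} if it receives no arc from a vertex of $S$.

\begin{lemma}\label{lem:orientation}
Each $S_i$ has at least $2000D^3$ vertices, of which at most $D^2+1$ are sources. After relabeling the parts, every arc of $G$ goes from some $V_i$ to $V_{i+1}$.
\end{lemma}

\begin{proof}
Let $u,v\in S_i$ be distinct sources. By Lemma~\ref{lem:optimal}(iii), there is $w\in S$ with $uvw\in G$. Lemma~\ref{lem:triples}(i) shows that one of $wu,wv$ is void, say $wu$. By~(R2), the vertex $v$ is adjacent to $w$ or to $u$, so it lies within distance two of $u$. A ball of radius two has at most $D^2+1$ vertices, which bounds the number of sources.

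Suppose that $|S_j|\ge m\ge4D^2$. At least $m/2$ vertices of $S_j$ are not sources. Hence, for some $i\ne j$, there are at least $m/4$ arcs from $S_i$ to $S_j$, and then $|S_i|\ge m/(4D)$.

Choose $j_0$ with $|S_{j_0}|\ge32000D^5$ and apply this observation three times. We obtain $j_1,j_2,j_3$ such that $|S_{j_1}|\ge8000D^4$ and $|S_{j_2}|\ge2000D^3$, with more than $2D^2$ arcs from $S_{j_{\ell+1}}$ to $S_{j_\ell}$ for each $\ell\in\{0,1,2\}$. By Lemma~\ref{lem:opposite}, there is no arc from $V_{j_\ell}$ to $V_{j_{\ell+1}}$. Therefore $j_2\ne j_0$ and $j_3\ne j_1$. It follows that $j_0,j_1,j_2$ are distinct and $j_3=j_0$, which proves the remaining assertions.
\end{proof}

We use this labeling from now on. Lemma~\ref{lem:triples}(iii) then reads as follows:
\begin{equation}\label{eq:closure}
\text{if $u\to v\to w$ and $uw$ is not void, then $w\to u$.}
\end{equation}

\subsection{Void pairs}

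Put $\eta\coloneqq1/600$. Call a vertex \emph{exposed} if its neighbors in $R$ have total weight greater than $\eta$. These totals sum to at most $D$ over all vertices, so there are at most $600D$ exposed vertices.

\begin{lemma}\label{lem:void}
Every void pair inside $S$ contains an exposed vertex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orientation}, we can choose unexposed and pairwise nonadjacent vertices $v_i\in S_i$ for $i\in\Z_3$. The pairs containing a neighbor of $v_i$ have total weight at most $\eta$. Hence~(R2) gives
\[
d(v_i)\le\eta+\sum_{yz\colon i\in\tau(yz)}x_yx_z.
\]
Summing over $i$ and using Lemmas~\ref{lem:optimal}(i) and~\ref{lem:targets}, we get
\[
\frac13<\sum_{i\in\Z_3}d(v_i)\le3\eta+e_2(T_0,T_1,T_2).
\]
If some $T_k$ were at most $1/4$, we would have
\[
e_2(T_0,T_1,T_2)\le T_k(1-T_k)+\frac{(1-T_k)^2}{4}\le\frac{21}{64}<\frac13-3\eta.
\]
So every $T_k$ exceeds $1/4$. For $i\ne j$, the pair $v_iv_j$ is ordinary, and therefore
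\begin{equation}\label{eq:codegree}
d(v_i,v_j)>\frac14-2\eta.
\end{equation}

On the other hand, if $y,z$ are unexposed and $\tau(yz)=\varnothing$, then~(R2) gives $d(y,z)\le2\eta$. This applies to void pairs and, by Lemma~\ref{lem:targets}, to pairs inside one part. Suppose that $y\in S_i$ and $z\in S_j$ are unexposed and $yz$ is void. By Lemma~\ref{lem:optimal}(iv),
\[
\sqrt{d(v_i,v_j)}\le\sqrt{d(v_i,y)}+\sqrt{d(y,z)}+\sqrt{d(z,v_j)}\le3\sqrt{2\eta}.
\]
Thus $d(v_i,v_j)\le18\eta=3/100$, contradicting~\eqref{eq:codegree}.
\end{proof}

\subsection{An isolated directed triangle}

\begin{lemma}\label{lem:triangle}
There is a set $U=\{u_0,u_1,u_2\}$ with $u_i\in S_i$ such that:
\begin{enumerate}
\item[\textup{(i)}] $u_i\to u_{i+1}$ for every $i\in\Z_3$;
\item[\textup{(ii)}] no void pair inside $S$ has an end within distance one of $U$;
\item[\textup{(iii)}] every pair between $U$ and $S\setminus U$ is ordinary.
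\end{enumerate}
\end{lemma}

\begin{proof}
At most $600D+3(D^2+1)\le606D^2$ vertices are exposed or are sources. A ball of radius three has at most $2D^3$ vertices. By~\eqref{eq:large}, some $u\in S$ has distance greater than three from all exposed vertices and all sources. By Lemma~\ref{lem:void}, no void pair inside $S$ has an end within distance two of $u$.

Neither $u$ nor any of its neighbors is a source, so there are $v,w\in S$ with $w\to v\to u$. By~\eqref{eq:closure}, we have $u\to w$. Let $U\coloneqq\{u,v,w\}$, labeled by parts. Then~(i) holds. So does~(ii), since $U$ lies within distance one of $u$. In the rest of the proof, each pair to which we apply~\eqref{eq:closure} or Lemma~\ref{lem:triples} lies in $S$ and has an end within distance one of $U$. Hence it is not void.

For~(iii), suppose that an arc joins $U$ to a vertex $y\in S_i\setminus U$. This arc is $y\to u_{i+1}$ or $u_{i-1}\to y$. Since $u_{i+1}\to u_{i-1}$, either one implies the other by~\eqref{eq:closure}. In particular, both $y$ and $u_i$ send an arc to $u_{i+1}$.

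By Lemma~\ref{lem:optimal}(iii), there is $z\in S$ with $yu_iz\in G$. By Lemma~\ref{lem:triples}(i), we may write $\{y,u_i\}=\{s,s'\}$ so that $z\to s$ is an arc and $z\to s'$ is not. Applying~\eqref{eq:closure} to $z\to s\to u_{i+1}$ gives $u_{i+1}\to z$. Applying it to $s'\to u_{i+1}\to z$ gives $z\to s'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a $D$-rewiring with $\lambda(G)>2/9$. If~\eqref{eq:local} fails, then a subgraph on at most six vertices suffices. Otherwise, let $S$ be the support of a reduced weighting. Since $\lambda(G[S])=\lambda(G)$, it is enough to refute~\eqref{eq:large}.

Assume~\eqref{eq:large} and take $U$ from Lemma~\ref{lem:triangle}. We check the hypotheses of Lemma~\ref{lem:three} with $W_i\coloneqq S_i\setminus U$.

Let $u_iyz\in G$ with $y,z\in S\setminus U$. We show that $i\in\tau(yz)$. If $yz$ were void, then neither $y$ nor $z$ would be adjacent to $u_i$, contradicting~(R2). So the triple spans no void pair, and its only possible arc is $yz$. If the triple is rainbow, then Lemma~\ref{lem:triples}(ii) shows that $yz$ is ordinary, whence $\tau(yz)=\{i\}$. If it is not rainbow, then Lemma~\ref{lem:triples}(i) shows that $yz$ is an arc ending in the part of $u_i$. Again $\tau(yz)=\{i\}$. Together with Lemma~\ref{lem:targets}, this gives hypothesis~(a).

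Next let $u_iu_{i+1}y\in G$ with $y\in S\setminus U$. This triple spans no void pair, and its only arc is $u_i\to u_{i+1}$. Lemma~\ref{lem:triples}(ii) excludes $y\in V_{i+2}$, and Lemma~\ref{lem:triples}(i) excludes $y\in V_i$. This gives hypothesis~(b).

Lemma~\ref{lem:three} now yields $\lambda(G)\le2/9$, a contradiction. This proves the first assertion.

Finally, let $c_D$ be the least positive value of $\lambda(F)-2/9$ among the finitely many $3$-graphs $F$ with at most $10^5D^5$ vertices. Then no $D$-rewiring has its Lagrangian in $(2/9,\,2/9+c_D)$. Moreover, a critical $D$-rewiring has at most $10^5D^5$ vertices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The extremal constructions}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Disjoint directed triangles}

In the language of Section~\ref{sec:local}, the $3$-graph $G_k$ has parts $V_i=\{i\}\times[k]$, and each block is a directed triangle.

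\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(i)}]
For a weighting $\bx$, put $T_i\coloneqq\bx(V_i)$. Comparing the edges of $G_k$ with the rainbow triples gives
\begin{equation}\label{eq:Gk}
p_{G_k}(\bx)=T_0T_1T_2+\sum_{s=1}^k\Big(3x_{0,s}x_{1,s}x_{2,s}+\sum_{i\in\Z_3}x_{i,s}x_{i+1,s}\bigl(T_{i+1}-T_{i+2}-x_{i+1,s}\bigr)\Big).
\end{equation}
If $\bx$ is constant on each block, then every $T_i$ equals $1/3$ and each summand of the outer sum vanishes. So $p_{G_k}(\bx)=1/27$.

For the upper bound, let $\bx$ be reduced. If its support contains a block, then Lemma~\ref{lem:three} applies with $U$ equal to that block. Otherwise all terms $x_{0,s}x_{1,s}x_{2,s}$ vanish. Write $h_+\coloneqq\max\{h,0\}$. Since $z(h-z)\le h_+^2/4$ for $z\ge0$, Equation~\eqref{eq:Gk} gives
\begin{equation}\label{eq:Gk-upper}
4p_{G_k}(\bx)\le4T_0T_1T_2+\sum_{i\in\Z_3}T_i(T_{i+1}-T_{i+2})_+^2.
\end{equation}
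If at most one of the three differences is positive, then the right-hand side equals $T_i(1-T_i)^2$ for some $i$, which is at most $4/27$.

Otherwise, after a cyclic relabeling, $(T_0,T_1,T_2)=(a,\,a+b+c,\,a+b)$ with $a,b,c\ge0$. The right-hand side of~\eqref{eq:Gk-upper} is then
\[
4a^3+4a^2(2b+c)+a(5b^2+4bc+c^2)+b^2(b+c).
\]
Coefficient by coefficient, this is at most
\[
4a^3+4a^2(2b+c)+\frac43a(2b+c)^2+\frac4{27}(2b+c)^3=\frac4{27}(3a+2b+c)^3=\frac4{27}.\qedhere
\]
\end{proof}

\subsection{An isolated maximizer}

The translations of $\Z_9$ and the reflection $i\mapsto-i$ are automorphisms of $H$. The reflection interchanges the first and third types of edges. All neighborhoods are translates of
\begin{equation}\label{eq:nbhd}
N(0,1)=\{3,5,7\},\quad N(0,2)=\{3,8\},\quad N(0,3)=\{1,2\},\quad N(0,4)=\{5,8\}.
\end{equation}
Likewise, all degrees are obtained by shifting the indices in
\begin{equation}\label{eq:degree}
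d(0)=x_1(x_3+x_5+x_7)+x_8(x_2+x_4+x_6)+x_2x_3+x_4x_5+x_6x_7.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(ii)}]
The $3$-graph $H$ is regular and has $27$ edges. Let $\mathbf u$ be the uniform weighting. For $\mathbf z$ with $\sum_iz_i=0$, Equation~\eqref{eq:nbhd} gives
\[
p_H(\mathbf u+\mathbf z)=\frac1{27}-\frac1{18}\sum_{i\in\Z_9}(z_i-z_{i+1})^2+O(\|\mathbf z\|^3).
\]
So $\mathbf u$ is a strict local maximizer with value $1/27$. It remains to prove $\lambda(H)\le2/9$. Suppose otherwise, and let $\bx$ be a reduced weighting with support $S$. Then $|S|\ge4$, and $d(v)>1/9$ for every $v\in S$.

First suppose that $|S|=9$. By~\eqref{eq:nbhd},
\[
\sum_{v\in\Z_9}d(v)=1-\frac12\sum_{i\in\Z_9}(x_i-x_{i+1})^2\le1,
\]
a contradiction.

Next suppose that $|S|=8$, say $0\notin S$. By Lemma~\ref{lem:optimal}(ii), the weighting is invariant under $i\mapsto-i$. Write $a,b,c,e$ for $x_1,x_2,x_3,x_4$, so that $a+b+c+e=1/2$. From~\eqref{eq:degree},
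\begin{align*}
d(2)&=a^2+e^2+ac+ae+2bc+ce,\\
d(3)&=b^2+ab+2ae+be+2ce,\\
d(4)&=c^2+ab+2ac+bc+2be.
\end{align*}
The sum of these degrees is $(a+b+c+e)^2+e_2(a+b,c,e)\le1/4+1/12=1/3$, again a contradiction.

Now suppose that $|S|\le7$. If $6,8\notin S$, then~\eqref{eq:degree} gives
\[
d(0)+d(1)+d(3)=e_2(x_0+x_4,\,x_1+x_2,\,x_3+x_5+x_7)-x_4x_7\le\frac13.
\]
Consequently,
\begin{equation}\label{eq:excluded}
\text{no image of $S$ under an automorphism contains $\{0,1,3\}$ and avoids $\{6,8\}$.}
\end{equation}
The rest of the proof uses Lemma~\ref{lem:optimal}(iii): the set $S$ meets $N(u,v)$ for all distinct $u,v\in S$.

If every edge of $H[S]$ were a translate of $\{0,1,5\}$, then all differences in $S$ would be $\pm1$ or $\pm4$. Assuming $0,1\in S$, this forces $S=\{0,1,5\}$, contrary to $|S|\ge4$. So we may assume that $\{0,1,3\}\subseteq S$. By~\eqref{eq:excluded}, the set $S$ contains $6$ or $8$.

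If $6\in S$, then $S$ meets both $N(0,6)=\{7,8\}$ and $N(3,6)=\{4,5\}$. If $8\in S$ and $6\notin S$, then the pairs $\{0,8\}$, $\{1,8\}$ and $\{3,8\}$ show that $S$ meets each of $\{2,4\}$, $\{2,7\}$ and $\{4,7\}$. In both cases $|S|\ge6$. Thus $M\coloneqq\Z_9\setminus S$ has two or three elements.

By~\eqref{eq:nbhd}, we have
\[
N(i-1,i+2)=\{i,i+1\},\quad N(i-1,i+4)=\{i,i+3\},\quad N(i+1,i+3)=\{i,i+4\}.
\]
The first identity shows that if $M$ contains two consecutive elements, then it consists of three consecutive elements. The other two show that if $M$ contains elements with difference $3$ or $4$, then it also contains two consecutive elements. This is impossible, since three consecutive elements have no such difference. Therefore $M$ is a translate of $\{6,8\}$ or of $\{6,7,8\}$. Both possibilities contradict~\eqref{eq:excluded}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
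\section{Concluding remarks}\label{sec:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first explain the connection with uniform Tur\'an densities. A \emph{palette} is a set $T$ of ordered triples from a finite set of colors. Its Lagrangian is the maximum of $\sum_{(a,b,c)\in T}x_ax_bx_c$ over weightings of the colors. Every uniform Tur\'an density of a family of $3$-graphs is a supremum of palette Lagrangians~\cite{Lamaison,LSWZ}. Conversely, every palette Lagrangian is such a density~\cite{KPSS}.

A triple with a repeated color forces a palette Lagrangian of at least $4/27$, and two orderings of one triple force at least $2/27$. So a palette with Lagrangian below $2/27$ is obtained by ordering each edge of a $3$-graph $G$ in one way. Every palette obtained from $G$ in this manner has Lagrangian $\lambda(G)/6$. Hence $1/27$ is an isolated uniform Tur\'an density if and only if $2/9$ is a jump. Theorem~\ref{thm:main} shows that palettes built on $D$-rewirings with $D$ fixed cannot approach $1/27$ from above.

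Theorem~\ref{thm:examples} indicates what is missing for a full solution. Suppose that a finite family $\mathcal F$ witnesses the jump, that is, $\pi(\mathcal F)=2/9$ and $\lambda(F)>2/9$ for every $F\in\mathcal F$. Then all blow-ups of $G_k$ and of $H$ are $\mathcal F$-free, and those given by the optimal weightings are asymptotically extremal. A proof of the jump therefore has to be tight on these configurations as well as on the complete tripartite one. We do not know whether there are finitely many $3$-graphs of Lagrangian $2/9$ with an isolated optimal weighting of full support. Nor do we know whether Theorem~\ref{thm:main} holds for rewirings of blow-ups of an arbitrary fixed $3$-graph.

\begin{thebibliography}{99}

\bibitem{BT} R.~Baber and J.~Talbot. Hypergraphs do jump. \emph{Combin. Probab. Comput.}, 20:161--171, 2011.

\bibitem{BS} W.~G. Brown and M.~Simonovits. Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures. \emph{Discrete Math.}, 48:147--162, 1984.

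\bibitem{Erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{FPRT} P.~Frankl, Y.~Peng, V.~R\"odl, and J.~Talbot. A note on the jumping constant conjecture of Erd\H{o}s. \emph{J. Combin. Theory Ser. B}, 97:204--216, 2007.

\bibitem{FR} P.~Frankl and V.~R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem{GS} B.~Gillott and B.~R. Shaw. A note on hypergraph non-jumps. arXiv:2612.05804.

\bibitem{KPSS} D.~King, S.~Piga, M.~Sales, and B.~Sch\"ulke. On possible uniform Tur\'an densities. arXiv:2504.21220.

\bibitem{Lamaison} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643.

\bibitem{LLstab} H.~Li and X.~Liu. A single $3$-graph with infinite stability number. arXiv:2605.21877.

\bibitem{LL} H.~Li and X.~Liu. On possible Tur\'an densities under general uniformity conditions. arXiv:2610.07049.

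\bibitem{LLP} H.~Li, X.~Liu, and O.~Pikhurko. Intervals of uniform Tur\'an densities. arXiv:2608.04790.

\bibitem{LSWZ} H.~Lin, G.~Sun, G.~Wang, and W.~Zhou. Uniform Tur\'an densities of $k$-uniform hypergraphs. arXiv:2605.15105.

\bibitem{LM} X.~Liu and D.~Mubayi. The number $4/9$ is a non-jump for $3$-graphs. arXiv:2605.13567.

\bibitem{LP} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914.

\bibitem{Pikhurko} O.~Pikhurko. On possible Tur\'an densities. \emph{Israel J. Math.}, 201:415--454, 2014.

\bibitem{RRS} C.~Reiher, V.~R\"odl, and M.~Schacht. Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs. \emph{J. London Math. Soc.}, 97:77--97, 2018.

\bibitem{Schoenberg} I.~J. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.}, 44:522--536, 1938.

\bibitem{Shaw} B.~R. Shaw. Minimal hypergraph non-jumps. Preprint.

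\end{thebibliography}

\end{document}
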